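\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\M}{\mathcal{M}}
\newcommand{\CM}{\mathcal{C}}
\newcommand{\MS}{\mathit{MS}}
\newcommand{\PS}{\mathit{PS}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\Av}{\mathit{Av}^{\max}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\half}{\tfrac12}
\newcommand{\mask}[1]{\langle #1\rangle}
\newcommand{\Seed}{\mathsf{Seed}}
\newcommand{\Succ}{\mathsf{Succ}}
\newcommand{\Mul}{\mathsf{Mul}}
\newcommand{\nxt}{\mathit{next}}

\title[Undecidability of Interval Availability for Markov Automata]
{Undecidability of Interval Availability Objectives\\ for Markov Automata}
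\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Markov automata (MAs) combine nondeterministic choice, probabilistic branching
and exponentially distributed delays. The optimal long-run fraction of time that
an MA spends in a set of states can be computed by linear programming. This paper
studies the same fraction over a bounded horizon, known as interval availability.
We prove that it is undecidable whether some policy keeps a finite MA in a given
set of states for at least half of the time interval $[0,2]$ with probability at
least $1/2$. The same holds for probability greater than $1/2$. Both results hold
for MAs with a bounded number of states and a single exit rate. It follows that
optimal actions cannot be computed and that the longest admissible mission time
cannot be approximated. We also show that optimal policies may have to switch
infinitely often. In contrast, we prove unconditionally that the threshold problem
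is decidable without nondeterminism, even for any number of accumulated rewards.
\end{abstract}

\maketitle

\section{Introduction}

Markov automata (MAs) were proposed in~\cite{EHZ10} as a compositional model of
systems with nondeterministic, probabilistic and randomly timed behaviour. They
contain continuous-time Markov chains (CTMCs) and continuous-time Markov decision
processes (CTMDPs), and they give a semantics to every generalised stochastic
Petri net~\cite{EHKZ13}. Guck, Hatefi, Hermanns, Katoen and Timmer~\cite{GHHKT14}
developed their quantitative analysis for three objectives. Expected times and
long-run averages are computed exactly, by linear programming. Timed reachability
probabilities are approximated by discretisation.

Approximation does not decide whether a requirement such as ``with probability at
least~$p$'' holds, since the true value may equal~$p$. The results on the exact
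analysis of time-bounded objectives have so far been encouraging. For CTMCs, timed
reachability is decidable by the Lindemann--Weierstrass theorem~\cite{ASSB00}.
For CTMDPs, an optimal policy needs only finitely many switching
points~\cite{Mil68,RS11}. Building on this, Majumdar, Salamati and
Soudjani~\cite{MSS20} showed that timed reachability in CTMDPs is decidable if
Schanuel's conjecture holds, and that so is the existence of a stationary optimal
policy. They also reduced the bounded continuous Skolem problem to the latter
question. For these objectives, the remaining obstacle is number-theoretic.

This leaves out a basic time-bounded measure of dependability. Consider a service
that must be operational for $99\%$ of a month, with probability at least $0.95$.
The random variable in this requirement is the fraction $A_{G,b}$ of the interval
$[0,b]$ that is spent in a set $G$ of states. It is called \emph{interval
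availability}~\cite{SG86}, and its limit for $b\to\infty$ defines the long-run
objective of~\cite{GHHKT14}. It is the simplest accumulated reward, having rates
$0$ and~$1$, and its distribution can be queried in the reward logic
CSRL~\cite{BHHK00}. For CTMDPs with rewards, a duality between time and reward
bounds is given in~\cite{BHHK08}, optimal policies and approximation algorithms
for several simultaneous bounds in~\cite{Fu14}, and optimality equations for the
distribution of a finite-horizon reward in~\cite{HW21}. To our knowledge, the
decidability of the threshold problem has not been settled, even for CTMCs.

This paper settles it with and without nondeterminism. Our main result is that
\emph{it is undecidable whether a finite MA has a policy under which
$\Pr(A_{G,2}\ge\half)\ge\half$}. The strict inequality is undecidable as well.
So is the optimality of a given stationary policy, and no algorithm can find an
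optimal first action. The hardness is not tied to one horizon: it is undecidable
whether the requirement can be met for every horizon or fails for every horizon
$b\ge2$. We also show that the finite control theorem of~\cite{Mil68,RS11} fails
for this objective. On the positive side, we prove that the threshold problem is
decidable for CTMCs, for arbitrary linear constraints on the times spent in the
states. This needs no conjecture.

Undecidability over bounded time is known for much richer models, such as hybrid
automata with diagonal guards~\cite{BDG11} and stochastic timed games with
several clocks~\cite{ABK16}. Those models can test their continuous variables.
An MA has no variables or guards, and all its delays are memoryless. Moreover,
it has a single player, so its optimality equations are monotone and convex.
The central step of our proof is that, in two dimensions, such equations can
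nevertheless produce a penalty that vanishes \emph{exactly} on one side of an
algebraic curve. These penalties take the place of guards.

Several ingredients come from earlier work. The encoding of counters by prime
powers goes back to Minsky~\cite{Min67} and Conway~\cite{Con72}. An infinite
computation is compressed into a bounded region in~\cite{AM98}, and by means of
intersecting signals in~\cite{DL06}. Linear systems are embedded into CTMDPs
in~\cite{MSS20}. Our decidability result rests on algorithms of
Lairez~\cite{Lai16} and of Adamczewski and Rivoal~\cite{AR18}.

\subsubsection*{Organisation of the paper}
Section~\ref{sec:prel} fixes notation. Section~\ref{sec:av} defines the objective
and states the undecidability results. Section~\ref{sec:sys} translates a class
of integral equations into MAs, and Section~\ref{sec:cm} translates counter
machines into these equations. Section~\ref{sec:ctmc} treats MAs without
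nondeterminism, and Section~\ref{sec:conc} concludes. All proofs that are not
given in the text are in the appendix.

\section{Preliminaries}\label{sec:prel}

\subsection{Markov automata}
We consider closed MAs to which maximal progress has been applied, as
in~\cite{GHHKT14}.

\begin{defi}[Markov automaton]
An \emph{MA} $\M$ has a finite state space $S=\MS\uplus\PS$ and an initial state
$s_0$.
\begin{itemize}
\item A \emph{Markovian} state $s\in\MS$ has an exit rate $E(s)>0$ and a
distribution $\bfP(s,\cdot)$ on $S$.
\item A \emph{probabilistic} state $s\in\PS$ has a finite nonempty set $\Act(s)$
of actions, and a distribution $\mu^s_\alpha$ on $S$ for each
$\alpha\in\Act(s)$.
\end{itemize}
All rates and probabilities are rational, and there is no cycle of probabilistic
states. The MA is \emph{uniform} if all its exit rates are equal.
\end{defi}

A Markovian state $s$ is left after an exponentially distributed delay with rate
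$E(s)$, and the successor is drawn from $\bfP(s,\cdot)$. A probabilistic state is
left at once: an action $\alpha$ is chosen, and the successor is drawn from
$\mu^s_\alpha$. A Markovian state is \emph{absorbing} if $\bfP(s,s)=1$.

\subsection{Paths and policies}
A path records the states, the actions and the sojourn times. A \emph{policy} $D$
is a measurable map that assigns to each finite path ending in $s\in\PS$ a
distribution on $\Act(s)$. It induces a probability measure $\Pr_{s,D}$ on the
infinite paths from~$s$. Almost surely, only finitely many transitions occur in a
bounded time interval. We call a policy \emph{stationary} if it always takes the
same action in the same state.

\subsection{Two-counter machines}\label{sec:machines}
A two-counter machine $\CM$ has a finite set $Q$ of control states, with initial
state $q_0$ and halting state $q_h$. Each state other than $q_h$ either increments
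a counter, or branches on whether a counter is zero and decrements it if it is
not. On input $c$, the counters start at $(c,0)$. For every recursively enumerable
set $H$ there is a machine that halts on input $2^e$ if and only if
$e\in H$~\cite[Ch.~14]{Min67}.

If the counters are $(c_1,c_2)$ after $i$ steps, we put
$n_i=3^{c_1}5^{c_2}7^{i+2}$. The residue of $n_i$ modulo $15$ tells which counters
are zero. Hence there are functions $\nxt$ and $\rho$ on
$(Q\setminus\{q_h\})\times\mathbb{Z}_{15}$ such that the \emph{run}
$(q_0,n_0),(q_1,n_1),\dots$ satisfies $n_0=49\cdot3^c$ and
\[
q_{i+1}=\nxt(q_i,n_i\bmod15),\qquad n_{i+1}=\rho(q_i,n_i\bmod15)\cdot n_i .
\]
The values of $\rho$ lie in $\{7,21,35,\frac73,\frac75\}$. They exceed $1$ and are
quotients of odd numbers. The run is finite if and only if $\CM$ halts on~$c$.

\section{Interval availability objectives}\label{sec:av}

Let $\M$ be an MA and $G\subseteq\MS$ a set of goal states. For $b>0$, let
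$A_{G,b}$ be the time spent in $G$ during $[0,b]$, divided by $b$. For
$0<\theta<1$, the maximal probability of achieving availability $\theta$ is
\[
\Av(\M,b,\theta)\ =\ \sup_D\ {\Pr}_{s_0,D}\big(A_{G,b}\ge\theta\big).
\]
We regard $G$ as part of $\M$. A policy is \emph{optimal} if it attains this
supremum.

\subsection{Fixpoint characterisation}
We view the objective as a race in the quadrant $\Omega=(-\infty,1]^2$. A point
$(x,y)$ starts at $(1-\theta b,\,1-(1-\theta)b)$. The coordinate $x$ grows at unit
speed while the MA is in $G$, and $y$ does so while it is not. Almost surely, no
transition occurs at the moment when the point first reaches the boundary. Up to
a null set, $A_{G,b}\ge\theta$ therefore means that $x$ reaches $1$ before $y$
does. For continuous $f\colon\Omega\to\mathbb{R}$ and $\lambda>0$, let
\[
(K_1^\lambda f)(x,y)=\int_x^1\lambda e^{-\lambda(\xi-x)}f(\xi,y)\dd\xi,\qquad
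(K_2^\lambda f)(x,y)=\int_y^1\lambda e^{-\lambda(\xi-y)}f(x,\xi)\dd\xi .
\]

\begin{lem}\label{lem:fix}
The equations
\begin{equation}\label{eq:bell}
W_s=\begin{cases}
e^{-E(s)(1-x)}+K_1^{E(s)}\sum_{s'}\bfP(s,s')\,W_{s'}&\text{if }s\in G\\[2pt]
K_2^{E(s)}\sum_{s'}\bfP(s,s')\,W_{s'}&\text{if }s\in\MS\setminus G\\[2pt]
\max_{\alpha\in\Act(s)}\sum_{s'}\mu^s_\alpha(s')\,W_{s'}&\text{if }s\in\PS
\end{cases}
\end{equation}
have a unique continuous solution on $\Omega$, and
$\Av(\M,b,\theta)=W_{s_0}(1-\theta b,\,1-(1-\theta)b)$. An optimal policy exists.
For rational $b$ and $\theta$, the value can be computed to any given precision.
\end{lem}

Characterisations of this kind are standard, see~\cite{Fu14,HW21}. We include a
proof for completeness.

\subsection{Undecidability}
The following is the main theorem.

\begin{thm}\label{thm:main}
Given a two-counter machine $\CM$ and an input $c$, one can compute uniform MAs
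$\M^-$ and $\M^+$ with the following properties.
\begin{enumerate}
\item If $\CM$ does not halt on $c$, then $\Av(\M^-,b,\half)=\half$ for all $b>0$.
If it halts, then $\Av(\M^-,b,\half)<\half$ for all $b\ge2$.
\item If $\CM$ does not halt on $c$, then $\Av(\M^+,2,\half)=\half$. If it halts,
then $\Av(\M^+,2,\half)>\half$.
\end{enumerate}
The exit rates, and a bound on the numbers of states and actions, depend on $\CM$
only.
\end{thm}

For a universal machine, the input thus enters only through branching
probabilities. In both MAs, the initial state has one action, every action leads
to Markovian states, and every non-absorbing Markovian state leads to a
probabilistic state of its own. They are therefore uniform CTMDPs with an initial
distribution, under late schedulers in the sense of~\cite{Fu14}.

\begin{cor}\label{cor:main}
Fix rationals $b>0$ and $\theta,p\in(0,1)$, and let the MA be the input.
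\begin{enumerate}
\item The problem $\Av(\M,b,\theta)\ge p$ is $\Pi^0_1$-complete, and the problem
$\Av(\M,b,\theta)>p$ is $\Sigma^0_1$-complete.
\item It is undecidable whether a given stationary policy is optimal.
\item No algorithm computes, for every MA with $s_0\in\PS$, an action with which
some optimal policy starts.
\item The \emph{mission time} $\sup\{b'\mid\Av(\M,b',\half)\ge\half\}$ cannot be
approximated: it is undecidable whether it is at most $2$ or infinite, even under
the promise that one of the two holds.
\end{enumerate}
\end{cor}

Give reward rate $0$ to $G$ and rate $1$ to all other states. Then
$A_{G,b}\ge\theta$ is the CSRL path formula
$\Diamond^{[b,b]}_{[0,(1-\theta)b]}\,\mathit{true}$. Exact CSRL model checking is
thus undecidable for MAs and CTMDPs, already for one fixed formula without
nesting.

The decision procedure of~\cite{MSS20} enumerates the finitely many switching
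points of an optimal policy. The next result shows where this approach breaks
down.

\begin{thm}\label{thm:switch}
There is a uniform MA whose initial state is Markovian and leads to a state with
two actions $\alpha$ and $\beta$, and there are disjoint intervals of positive
length, decreasing to~$0$, with the following property. For $b=2$ and
$\theta=\half$, every optimal policy takes $\alpha$ for almost all arrival times
in the even-numbered intervals, and $\beta$ for almost all arrival times in the
odd-numbered ones.
\end{thm}

\section{From integral equations to Markov automata}\label{sec:sys}

\subsection{Systems}
We first introduce a small language in which MAs can be programmed. For
continuous $f\colon\Omega\to\mathbb{R}$, let
\[
(If)(x,y)=\int_x^1f(\xi,y)\dd\xi\qquad\text{and}\qquad f^*(x,y)=f(y,x).
\]

\begin{defi}[Terms and systems]
The \emph{terms} over unknowns $u_1,\dots,u_m$ are given by
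\[
t\ ::=\ p\ \mid\ u_i\ \mid\ t+t\ \mid\ a\cdot t\ \mid\ \max(t,t)\ \mid\ t^*\ \mid\ It ,
\]
where $p\in\mathbb{Q}[x,y]$ and $a\in\mathbb{Q}_{\ge0}$. A \emph{system} consists
of one equation $u_i=It_i$ for each unknown, where the $t_i$ are terms.
\end{defi}

Every system has a unique continuous solution on $\Omega$. To see this, equip the
continuous functions on a square $[1-r,1]^2$ with the norm
$\sup e^{-\sigma(2-x-y)}|f(x,y)|$, where $\sigma\ge1$. Then $f\mapsto f^*$ is an
isometry and $I$ has norm at most $1/\sigma$. Each term is thus Lipschitz in the
unknowns, with a constant independent of~$\sigma$. For large $\sigma$, the map
$(u_i)_i\mapsto(It_i)_i$ is a contraction. The solution is the limit of the
\emph{iterates} of this map, started at zero. We identify a term with its value
under the solution.

\begin{thm}\label{thm:real}
Given a system and a term $t$ over its unknowns, one can compute a uniform MA $\M$
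with exit rate $\lambda$ and a rational $\kappa>0$ such that, for all $b>0$,
\[
\Av(\M,b,\half)\ =\ \half+\kappa\,e^{-\lambda b}\cdot t\big(1-\tfrac b2,\,1-\tfrac b2\big).
\]
The rate $\lambda$, and a bound on the numbers of states and actions, depend on
the polynomials in the system and in $t$ only through their degrees.
\end{thm}

The idea is to perturb a fair race. After each delay in that race, the MA is
absorbed inside $G$, is absorbed outside $G$, continues inside $G$, or continues
outside $G$, each with probability $\frac14$. By symmetry its value on the diagonal
is exactly $\half$. The actions of $\M$ only bias the two absorbing outcomes and
select the states in which the race continues. The deviations from the fair value
then satisfy the given system, up to a positive factor.

\subsection{Masks}
A function $f$ is \emph{dual} if $-f$ is a term. Dual functions are closed under
sums, $\min$, $^*$ and $I$. An equation $C=If$ with dual $f$ stands for the
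equation $u=I(-f)$ in the unknown $u=-C$, so that $C$ is dual too.

For non-negative functions, read ``positive'' as ``true''. Then a sum is a
disjunction, a minimum is a conjunction, and $I$ is an existential quantifier.
What is missing are atomic predicates. Polynomials do not suffice, because a
non-zero polynomial does not vanish on an open set. The positive part of a
polynomial is a term, whereas we need it to be dual. The next lemma closes this
gap. We write
\[
\mask{f>g}\ =\ \max(0,f-g)^2 .
\]

\begin{lem}\label{lem:mask}
Let $g,h\in\mathbb{Q}[z]$ satisfy $h'\ge0$ and $g\le h(1)$ on $(-\infty,1]$. Then
the \emph{masks} $\mask{h(x)>g(y)}$ and $\mask{h(y)>g(x)}$ are dual.
\end{lem}

\begin{proof}
As $h'\ge0$, the derivative of $\mask{h(x)>g(y)}$ with respect to $x$ is
$\max\big(0,2h'(x)(h(x)-g(y))\big)$. As $g\le h(1)$, its value at $x=1$ is the
polynomial $(h(1)-g(y))^2$. Hence
\[
-\mask{h(x)>g(y)}\ =\ I\max\big(0,\ 2h'(x)(h(x)-g(y))\big)\ -\ (h(1)-g(y))^2 ,
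\]
which is a term. Applying $^*$ gives the second mask.
\end{proof}

\begin{exa}
For $g(z)=h(z)=z$ the identity reads $-\mask{x>y}=I\max(0,2(x-y))-(1-y)^2$. The
policy pays a fee of $(1-y)^2$ for the option to collect $2(x-y)$ at a later
position. If it starts with $x\le y$, all profitable positions lie ahead, and it
recovers the fee exactly. If it starts with $x>y$, it has missed some of them and
makes a loss.
\end{exa}

\section{From counter machines to integral equations}\label{sec:cm}

Fix a machine $\CM$ and an input $c$, with run $(q_i,n_i)_i$. The \emph{level} of
$z\in(0,1]$ is $\ell(z)=-\log_2z$. We represent an integer $n$ by a function that
is positive on a thin horizontal strip around the level~$n$. Applying $^*$ turns
it into a vertical strip. Intersecting that strip with a narrow channel around a
curve, and applying $I$, yields a horizontal strip at a new level. The strips of
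an infinite run accumulate at $y=0$, so the whole run fits into the unit square.

\subsection{The simulation}
For integers $n\ge15$ and odd $k,l$, define
\begin{align*}
\Seed_n&=\min\Big(\mask{y>0.99\cdot2^{-n}},\ \mask{y>x},\
 \Big\langle x>1-\frac{(1-y)^2}{1-1.01\cdot2^{-n}}\Big\rangle\Big),\\
\Succ&=\min\big(\mask{x>2y-y^2},\ \mask{2y>x-x^2}\big),\\
\Mul_{k/l}&=\min\big(\mask{x^k>0.99\,y^l},\ \mask{y^l>0.99\,x^k}\big),
\end{align*}
where $k/l$ is in lowest terms. These functions are dual by Lemma~\ref{lem:mask}.
The first creates a strip at level $n$. The other two are channels around the
curves $\ell(y)=\ell(x)+1$ and $\ell(y)=\frac kl\ell(x)$.

\begin{defi}[System of a counter machine]\label{def:sim}
For $j\in\mathbb{Z}_{15}$ and $q\in Q$, let
\begin{align*}
C_j&=I\Big([j=0]\cdot\Seed_{15}+\min\big(C_{j-1}^*,\,\Succ\big)\Big),\\
R_q&=I\Big([q=q_0]\cdot\Seed_{n_0}+
 \sum_{(q',j):\ \nxt(q',j)=q}\min\big(R_{q'}^*,\,C_j^*,\,\Mul_{\rho(q',j)}\big)\Big),
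\end{align*}
where $[\cdot]$ is $1$ if the condition holds and $0$ otherwise.
\end{defi}

The function $C_j$ marks the integers congruent to $j$, and $R_q$ marks those at
which the run is in state $q$. The intersection with $C_j^*$ has two purposes. It
performs the zero tests, and it removes the error introduced by the previous
multiplication. The errors in the $C_j$ themselves are summable, because the
channel $\Succ$ narrows rapidly. The next two lemmas make this precise.

\begin{lem}\label{lem:sound}
All $C_j$ and $R_q$ are non-negative on $\Omega$, and:
\begin{enumerate}
\item if $C_j(x,y)>0$, then $y>0$ and $|\ell(y)-n|\le\frac1{40}$ for some integer
$n\ge15$ with $n\equiv j\pmod{15}$;
\item if $R_q(x,y)>0$, then $y>0$ and $|\ell(y)-n_i|\le\frac9{10}$ for some $i$
with $q_i=q$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:compl}
Let $J_n=[2^{-n-1/100},\,2^{-n+1/100}]$ and $n_{-1}=n_0$. Then:
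\begin{enumerate}
\item $C_{n\bmod15}(x,y)\ge2^{-17n^2}$ for $n\ge15$, $y\in J_n$ and
$x\le\frac34\,2^{-n}$;
\item $R_{q_i}(x,y)\ge2^{-17n_i^2}$ for each step $i$ of the run, $y\in J_{n_i}$
and $x\le\frac34\,2^{-n_{i-1}}$.
\end{enumerate}
\end{lem}

Hence the term $t^-=-I(R_{q_h}^*)$ vanishes if $\CM$ does not halt, and is negative
at the origin if it does. This term yields the MA $\M^-$.

\subsection{Strict thresholds}
For $\M^+$, halting must \emph{increase} the value. We cannot simply change the
sign of $t^-$, since terms are not closed under negation. Instead, we let the
running machine suppress a small gain. Let $\varepsilon=2^{-70000}$, and define a
dual function $L$ and a new (ordinary) unknown $V$ by
\begin{align*}
L&=\mask{y>2^{-n_0-2}}+I\min\Big(\sum_{q\in Q}R_q^*,\ \mask{4y>x}\Big),\\
V&=I\Big(\tfrac{\varepsilon^2}2\max(0,\,2y-1)
   +\max\big(0,\ V^*-(y-\tfrac34x)^2\big)\Big).
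\end{align*}
Roughly, $L(0,y)$ is positive if the run gets as far as the level of $y$. The gain
$V$ does not depend on the machine. It is positive at arbitrarily high levels, but
decays very fast.

\begin{lem}\label{lem:strict}\leavevmode
\begin{enumerate}
\item $V(0,y)\le\varepsilon^{1/y}$ for $0<y\le1$, and $V(0,(\frac34)^k)>0$ for all
$k\ge1$.
\item If $\CM$ does not halt on $c$, then $L(0,y)\ge\varepsilon^{1/y}$ for
$0<y\le1$.
\item If $\CM$ halts on $c$, then $L(0,y)=0$ for all sufficiently small $y>0$.
\end{enumerate}
\end{lem}

Hence the term $t^+=I\big(\max(0,V-L)^*\big)$ is positive at the origin if $\CM$
halts, and zero there otherwise. To summarise, Theorem~\ref{thm:main} follows by
applying Theorem~\ref{thm:real} to $t^-$ and $t^+$.

\section{Markov automata without nondeterminism}\label{sec:ctmc}

If every probabilistic state has one action, for instance because a stationary
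policy has been fixed, these states can be eliminated. The result is a CTMC
$(X_t)_{t\ge0}$ with rational rates and a rational initial distribution. Let
$O=(A_{\{s\},b})_{s\in\MS}$ be the vector of the fractions of $[0,b]$ spent in its
states.

\begin{thm}\label{thm:ctmc}
There is an algorithm for the following problem. The input is a CTMC with rational
data, a set $F$ of states, rationals $b>0$ and $p$, and a set
$\Gamma\subseteq\mathbb{R}^{\MS}$ given as a Boolean combination of rational linear
inequalities. The output says whether $\Pr(O\in\Gamma,\ X_b\in F)$ is less than,
equal to, or greater than $p$.
\end{thm}

Accumulated state rewards are linear in $O$. The theorem therefore covers interval
availability and the joint distribution of any number of rewards. It also covers
time- and reward-bounded reachability, by making the goal states absorbing with
reward zero.

The argument of~\cite{ASSB00} writes the probability as a combination of
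exponentials. This is not possible here in the same way, as Bessel functions
appear already for two states. We show that the probability is the value at $1$ of
an \emph{$E$-function}. For our purposes, this is a series $\sum_nc_nz^n/n!$ that
satisfies a non-zero linear differential equation over $\mathbb{Q}[z]$, and for
which there is an integer $d\ge1$ with $|c_n|\le d^{n+1}$ and
$d^{n+1}c_n\in\mathbb{Z}$ for all $n$. We use two published results.

\begin{thm}[Adamczewski and Rivoal~\cite{AR18}]\label{thm:AR}
There is an algorithm that takes an $E$-function $f$, given by a differential
equation and enough Taylor coefficients to determine it, and decides whether $f$ is
a transcendental function. If so, it outputs the finitely many algebraic $\alpha$
for which $f(\alpha)$ is algebraic, together with the values $f(\alpha)$.
\end{thm}

\begin{thm}[Lairez~\cite{Lai16}]\label{thm:L}
Given $R\in\mathbb{Q}(z,\zeta_1,\dots,\zeta_r)$, one can compute a non-zero linear
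differential equation over $\mathbb{Q}[z]$ that is satisfied by
$z\mapsto\oint_\gamma R\dd\zeta$, for every $r$-cycle $\gamma$ that avoids the poles
of $R$ while $z$ ranges over a connected open set.
\end{thm}

To summarise, each stationary policy of an MA can be checked exactly against an
availability requirement, whereas the optimum over all policies cannot.

\section{Conclusion}\label{sec:conc}

The threshold problem for interval availability is decidable for CTMCs and
undecidable for MAs and CTMDPs. A finite state space, full observation, a single
exit rate and a bounded horizon thus do not guarantee that exact analysis is
possible. The optimal probability can be approximated, but optimal actions cannot
be computed and mission times cannot be approximated.

Our results do not remove Schanuel's conjecture from the decidability of plain
timed reachability~\cite{MSS20}. They show that, under this conjecture,
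decidability is lost as soon as one also measures the time spent in a set of
states. The construction uses probabilistic branching immediately after a choice.
We leave open whether this can be avoided, as would be needed for interactive
Markov chains and for early schedulers.

\begin{thebibliography}{99}
\bibitem{AR18} B.~Adamczewski and T.~Rivoal. Exceptional values of $E$-functions at
algebraic points. \emph{Bull. London Math. Soc.}, 50, 2018. arXiv:1708.00217.
\bibitem{ABK16} S.~Akshay, P.~Bouyer, S.~N. Krishna, L.~Manasa, and A.~Trivedi.
Stochastic timed games revisited. In \emph{MFCS}, 2016.
\bibitem{AM98} E.~Asarin and O.~Maler. Achilles and the tortoise climbing up the
arithmetical hierarchy. \emph{J. Comput. Syst. Sci.}, 57, 1998.
\bibitem{ASSB00} A.~Aziz, K.~Sanwal, V.~Singhal, and R.~Brayton. Model-checking
continuous-time Markov chains. \emph{ACM Trans. Comput. Log.}, 1(1), 2000.
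\bibitem{BHHK00} C.~Baier, B.~R. Haverkort, H.~Hermanns, and J.-P. Katoen. On the
logical characterisation of performability properties. In \emph{ICALP}, 2000.
\bibitem{BHHK08} C.~Baier, B.~R. Haverkort, H.~Hermanns, and J.-P. Katoen.
Reachability in continuous-time Markov reward decision processes. In \emph{Logic
and Automata}, volume~2 of \emph{Texts in Logic and Games}, 2008.
\bibitem{BBD11} V.~Baldoni, N.~Berline, J.~A. De~Loera, M.~K\"oppe, and M.~Vergne.
How to integrate a polynomial over a simplex. \emph{Math. Comp.}, 80, 2011.
\bibitem{BDG11} T.~Brihaye, L.~Doyen, G.~Geeraerts, J.~Ouaknine, J.-F. Raskin, and
J.~Worrell. On reachability for hybrid automata over bounded time. In
\emph{ICALP}, 2011.
\bibitem{Con72} J.~H. Conway. Unpredictable iterations. In \emph{Proc. Number
Theory Conference}, Boulder, 1972.
\bibitem{SG86} E.~de~Souza~e Silva and H.~R. Gail. Calculating cumulative
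operational time distributions of repairable computer systems. \emph{IEEE Trans.
Computers}, 35(4), 1986.
\bibitem{DL06} J.~Durand-Lose. Abstract geometrical computation 1: Embedding black
hole computations with rational numbers. \emph{Fundam. Inform.}, 74, 2006.
\bibitem{EHKZ13} C.~Eisentraut, H.~Hermanns, J.-P. Katoen, and L.~Zhang. A
semantics for every GSPN. In \emph{Petri Nets}, 2013.
\bibitem{EHZ10} C.~Eisentraut, H.~Hermanns, and L.~Zhang. On probabilistic automata
in continuous time. In \emph{LICS}, 2010.
\bibitem{Fu14} H.~Fu. Maximal cost-bounded reachability probability on
continuous-time Markov decision processes. In \emph{FoSSaCS}, 2014.
arXiv:1310.2514.
\bibitem{GHHKT14} D.~Guck, H.~Hatefi, H.~Hermanns, J.-P. Katoen, and M.~Timmer.
Analysis of timed and long-run objectives for Markov automata. \emph{Log. Methods
Comput. Sci.}, 10(3:17), 2014.
\bibitem{HW21} H.~Huo and X.~Wen. Risk probability optimization problem for finite
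horizon continuous time Markov decision processes with loss rate.
\emph{Kybernetika}, 57(2):272--294, 2021.
\bibitem{Lai16} P.~Lairez. Computing periods of rational integrals. \emph{Math.
Comp.}, 85, 2016. arXiv:1404.5069.
\bibitem{MSS20} R.~Majumdar, M.~Salamati, and S.~Soudjani. On decidability of
time-bounded reachability in CTMDPs. In \emph{ICALP}, pages 133:1--133:19, 2020.
\bibitem{Mil68} B.~L. Miller. Finite state continuous time Markov decision
processes with a finite planning horizon. \emph{SIAM J. Control}, 6(2):266--280,
1968.
\bibitem{Min67} M.~L. Minsky. \emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.
\bibitem{RS11} M.~N. Rabe and S.~Schewe. Finite optimal control for time-bounded
reachability in CTMDPs and continuous-time Markov games. \emph{Acta Inform.}, 48,
2011.
\bibitem{Sta99} R.~P. Stanley. \emph{Enumerative Combinatorics}, volume~2.
Cambridge University Press, 1999.
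\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:fix}}

The probabilistic states form no cycle, so they can be eliminated from
\eqref{eq:bell} by substitution. On a square $[1-r,1]^2$, the remaining equations
involve only values in that square. They define a contraction in the supremum
norm, with factor $1-e^{-\Lambda r}$, where $\Lambda$ is the largest exit rate. This
gives existence and uniqueness. Integration and maxima preserve the computability
of continuous functions, and the contraction factor gives an explicit error bound.
So the solution can be computed to any precision.

Now consider the race. If the boundary has not been reached by the $k$-th
transition, let $Z_k=W_s(x,y)$, where $s$ and $(x,y)$ are the state and the position
after that transition. Otherwise, let $Z_k=1$ if $x$ reached $1$ first, and $Z_k=0$
if $y$ did. By \eqref{eq:bell}, $(Z_k)$ is a bounded supermartingale under every
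policy. It is a martingale under the policy that takes the first maximising action
at the current position. That policy is measurable, because $W$ is continuous.

The boundary is reached by time $b$, hence almost surely after finitely many
transitions. So $Z_k$ converges almost surely to the indicator of
$A_{G,b}\ge\theta$. By bounded convergence,
$\Pr_{s_0,D}(A_{G,b}\ge\theta)\le Z_0$ for all $D$, with equality if and only if
$(Z_k)$ is a martingale under $D$. \qed

\section{Proof of Theorem~\ref{thm:real}}\label{app:real}

\emph{Step 1: Normal form.}
Let $I_1=I$ and $I_2f=(I(f^*))^*$, which integrates over the second coordinate. Add
an unknown for each $u_i^*$, with equation $u_i^*=I_2(t_i^*)$, and push all
occurrences of $^*$ to the leaves. Name every subterm that starts with an integral
by a new unknown. Finally, distribute sums and non-negative factors over maxima.
After renumbering, and with $t_0=t$, we have
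\[
u_i=I_{d_i}t_i\quad(i\ge1),\qquad
t_i=\max_\alpha\Big(p_{i\alpha}+\sum_{j\ge1}c_{i\alpha j}\,u_j\Big)\quad(i\ge0),
\]
with $d_i\in\{1,2\}$, rational polynomials $p_{i\alpha}$, and rationals
$c_{i\alpha j}\ge0$.

\smallskip
\emph{Step 2: Scaling.}
Choose an integer $\lambda\ge1$ with $\sum_jc_{i\alpha j}\le\lambda/8$ for all
$i,\alpha$. Write $K_d=K_d^\lambda$ and $\omega=e^{-\lambda(2-x-y)}$. Then
$K_d(\omega f)=\lambda\omega\,I_df$. For a rational $\kappa>0$ to be fixed below, put
$w_i=\kappa\lambda\omega u_i$ and $z_i=\kappa\omega t_i$. We obtain
\[
w_i=K_{d_i}z_i,\qquad
z_i=\max_\alpha\Big(\kappa\omega p_{i\alpha}+\sum_j\frac{c_{i\alpha j}}\lambda\,w_j\Big).
\]

Next we remove the polynomials. Let $e_{kl}=K_1^kK_2^l1$. Then
$e_{kl}=F_k(x)F_l(y)$, where $F_k(x)$ is the probability that a Poisson process with
rate $\lambda$ has at least $k$ events in time $1-x$. We have
\[
F_k(x)-F_{k+1}(x)=e^{-\lambda(1-x)}\,\frac{\lambda^k(1-x)^k}{k!}.
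\]
So each $\omega p_{i\alpha}$ is a rational linear combination of the $e_{kl}$ with
$k,l\le N$, where $N-1$ bounds the degrees of the $p_{i\alpha}$. For these $k,l$, let
$w^\pm_{kl}=\pm8^{-k-l}e_{kl}$. Then $w^\pm_{00}$ is the constant $\pm1$, and
\[
w^\pm_{kl}=K_1\big(\tfrac18w^\pm_{k-1,l}\big)\quad(k\ge1),\qquad
w^\pm_{0l}=K_2\big(\tfrac18w^\pm_{0,l-1}\big)\quad(l\ge1).
\]
Add the $w^\pm_{kl}$ with $(k,l)\ne(0,0)$ to the list of the $w_j$. Each
$\kappa\omega p_{i\alpha}$ is now a constant plus a non-negative combination of the
$w_j$. Choose $\kappa$ so small that the absolute value of the constant and the sum of
the coefficients are always at most $\frac18$. Also add two \emph{null} functions,
$K_10$ and $K_20$. The enlarged list satisfies
\begin{equation}\label{eq:nf}
w_i=K_{d_i}z_i\quad(i\ge1),\qquad
z_i=\max_\alpha\Big(\gamma_{i\alpha}+\sum_{j\ge1}a_{i\alpha j}\,w_j\Big)\quad(i\ge0),
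\end{equation}
with rational coefficients such that $|\gamma_{i\alpha}|\le\frac14$,
$a_{i\alpha j}\ge0$ and $\sum_ja_{i\alpha j}\le\frac14$. Moreover,
$z_0=\kappa\omega t$.

\smallskip
\emph{Step 3: The MA.}
There are probabilistic states $s_i$ for $i\ge0$, Markovian states $m_i$ for
$i\ge1$, and absorbing states $\mathit{up}$ and $\mathit{down}$. All exit rates are
$\lambda$, and $\bfP(m_i,s_i)=1$. The goal set is
$G=\{\mathit{up}\}\cup\{m_i\mid d_i=1\}$. In state $s_i$, action $\alpha$ leads
\begin{itemize}
\item to $\mathit{up}$ with probability $\frac14+\gamma_{i\alpha}$, and to
$\mathit{down}$ with probability $\frac14-\gamma_{i\alpha}$;
\item to $m_j$ with probability $a_{i\alpha j}$;
\item for $d=1,2$, to the Markovian state of the null function $K_d0$ with the
additional probability $\frac14-\sum_{j:\,d_j=d}a_{i\alpha j}$.
\end{itemize}
Thus every action gives total probability $\frac14$ to the states $m_j$ with $d_j=1$,
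and also to those with $d_j=2$.

\smallskip
\emph{Step 4: Its value.}
The equation
\[
B=\half+\tfrac14\big(K_2B-K_1(1-B)\big)
\]
defines a contraction on each square, so it has a unique continuous solution.
Applying $^*$ shows that $1-B^*$ is a solution too. Hence $B=1-B^*$, and $B=\half$
on the diagonal. Let $B_1=1-K_1(1-B)=e^{-\lambda(1-x)}+K_1B$ and $B_2=K_2B$, so that
$B=\frac14(1+B_1+B_2)$. We claim that
\[
W_{\mathit{up}}=1,\qquad W_{\mathit{down}}=0,\qquad
W_{m_i}=B_{d_i}+w_i,\qquad W_{s_i}=B+z_i
\]
solves \eqref{eq:bell}. This is immediate for the absorbing states. For $m_i$ it
follows from $w_i=K_{d_i}z_i$. In $s_i$, the value of action $\alpha$ is
\begin{equation}\label{eq:action}
\tfrac14+\gamma_{i\alpha}+\tfrac14B_1+\tfrac14B_2+\sum_ja_{i\alpha j}w_j
\ =\ B+\gamma_{i\alpha}+\sum_ja_{i\alpha j}w_j ,
\end{equation}
and by \eqref{eq:nf} the maximum is $B+z_i$. Thus $W_{s_0}=B+\kappa\omega t$. At
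$x=y=1-\frac b2$ we have $B=\half$ and $\omega=e^{-\lambda b}$, and
Lemma~\ref{lem:fix} gives the stated formula. The coefficients of the polynomials
influenced only $\kappa$ and the branching probabilities. \qed

\section{Proof of Lemma~\ref{lem:sound}}

Let $g_n(y)=1-(1-y)^2/(1-1.01\cdot2^{-n})$. Then
\begin{equation}\label{eq:seed}
y-g_n(y)=\frac{1-y}{1-1.01\cdot2^{-n}}\,\big(1.01\cdot2^{-n}-y\big).
\end{equation}
We first establish three facts about points $(\xi,y)\in\Omega$. Note that
$\log_21.01$ and $-\log_20.99$ are both less than $\frac1{50}$.

\begin{itemize}
\item[(a)] \emph{If $\Seed_n(\xi,y)>0$, then $y>0$ and $|\ell(y)-n|<\frac1{50}$.}
Indeed, $y>0.99\cdot2^{-n}$. Also $g_n(y)<\xi<y$, so $y<1.01\cdot2^{-n}$ by
\eqref{eq:seed}.

\item[(b)] \emph{If $\Succ(\xi,y)>0$ and $0<\xi\le\half$, then $y>0$ and
$|\ell(y)-\ell(\xi)-1|\le2\xi$.}
Indeed, $2y>\xi(1-\xi)>0$. Next, $y\le2y-y^2<\xi$, and so $2y(1-\xi)<2y-y^2<\xi$.
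Hence $|\log_2(2y/\xi)|<-\log_2(1-\xi)\le2\xi$.

\item[(c)] \emph{If $\Mul_{k/l}(\xi,y)>0$ and $\xi>0$, then $y>0$ and
$|\ell(y)-\frac kl\ell(\xi)|<\frac1{50}$.}
Indeed, $0.99<y^l/\xi^k<1/0.99$, and $l$ is odd.
\end{itemize}

Let $\eta_n=\frac1{40}-2^{3-n}$. Then $\eta_{15}>\frac1{50}$ and
$\eta_{n+1}=\eta_n+2^{2-n}$. We prove the lemma for the iterates of the system by
induction, with $\eta_n$ in place of $\frac1{40}$. This suffices, because the solution
can be positive only where some iterate is. The zero iterate satisfies the claims,
and non-negativity is clearly preserved. If a function of the next iterate is positive
at $(x,y)$, then one summand of its integrand is positive at some $(\xi,y)$. We
distinguish three cases.

\begin{enumerate}
\item The summand is a seed. Then (a) gives the claim.

\item The summand is $\min(C_{j-1}^*,\Succ)$. Then $C_{j-1}(y,\xi)>0$, so $\xi>0$ and
$|\ell(\xi)-n|\le\eta_n$ for some $n\ge15$ with $n\equiv j-1$. In particular,
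$\xi\le2^{1-n}$. By (b), $y>0$ and $|\ell(y)-(n+1)|\le\eta_n+2^{2-n}=\eta_{n+1}$.

\item The summand is $\min(R_{q'}^*,C_j^*,\Mul_{\rho(q',j)})$, in the equation of
$R_q$. Then $\xi>0$. Its level is within $\frac9{10}$ of some $n_i$ with $q_i=q'$, and
within $\frac1{40}$ of some integer $n\equiv j$. As $\frac9{10}+\frac1{40}<1$, we have
$n=n_i$. Hence $q=q_{i+1}$ and $\rho(q',j)\,n_i=n_{i+1}$. By (c), $y>0$ and
\[
|\ell(y)-n_{i+1}|\ \le\ \tfrac1{50}+35\,|\ell(\xi)-n_i|
\ \le\ \tfrac1{50}+\tfrac{35}{40}\ <\ \tfrac9{10}.
\]
\end{enumerate}
This completes the induction. \qed

\section{Proof of Lemma~\ref{lem:compl}}

The interval $J_n$ lies in $[0.993\cdot2^{-n},\,1.007\cdot2^{-n}]$ and has length at
least $2^{-n-7}$. All summands in Definition~\ref{def:sim} are non-negative, so it
suffices to bound the integral of one of them over a subinterval. We prove (i) by
induction on $n$, and then (ii) by induction on $i$. The two inductions use the same
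estimates.

\smallskip
\emph{Base cases.} Let $n\in\{15,n_0\}$, $y\in J_n$ and $\delta=2^{-n}/1000$. Then
$y-0.99\cdot2^{-n}\ge3\delta$, and $y-g_n(y)\ge3\delta$ by \eqref{eq:seed}. So
$\Seed_n(\xi,y)\ge\delta^2$ for $\xi\in[y-2\delta,y-\delta]$. This interval lies to
the right of $\frac34\,2^{-n}$. For $x\le\frac34\,2^{-n}$ we get
\[
(I\,\Seed_n)(x,y)\ \ge\ \delta^3\ \ge\ 2^{-3n-30}\ \ge\ 2^{-17n^2}.
\]

\emph{Induction steps.} We pass from level $n$ to level $m$. In (i), $m=n+1$ and the
channel is $\Succ$. In (ii), $n=n_i$ and $m=n_{i+1}=\frac kln$, and the channel is
$\Mul_{k/l}$ with $k\le35$ and $l\le5$. In both cases $m\ge n+1$. Let $y\in J_m$ and
$x\le\frac34\,2^{-n}$, and put $\delta=y^5/100$.

Let $\xi_0=2y$ in (i) and $\xi_0=y^{l/k}$ in (ii). Then $\xi_0\in J_n$. At $(\xi_0,y)$,
the two inequalities that define the channel hold with slack $y^2$ and $4y^2$ in (i),
and with slack $y^l/100$ in (ii). All these slacks are at least $\delta$. As functions
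of $\xi\in[0,1]$, they are Lipschitz with constant $35$. Choose a subinterval of $J_n$
of length $\delta/70$ that contains $\xi_0$. For all $\xi$ in it, we have $\xi>x$, and
the channel has value at least $\delta^2/4$ at $(\xi,y)$.

Since $y\le\frac34\,2^{-n}$, the claims for level $n$ apply at the point $(y,\xi)$. So
$C_{n\bmod15}^*(\xi,y)\ge2^{-17n^2}$, and in (ii) also
$R_{q_i}^*(\xi,y)\ge2^{-17n^2}$. The integral of the relevant summand is thus at least
\[
\frac\delta{70}\min\Big(\frac{\delta^2}4,\,2^{-17n^2}\Big)
\ \ge\ \frac{\delta^3}{280}\,2^{-17n^2}
\ \ge\ 2^{-15m-29}\,2^{-17n^2}\ \ge\ 2^{-17m^2}.
\]
The last inequality uses $m\ge15$ and $m^2-n^2\ge m$. \qed

\section{Proof of Lemma~\ref{lem:strict}}

(i) Let $\varphi(y)=\varepsilon^{1/y}$ for $0<y\le1$, and $\varphi(0)=0$. We show by
induction that every iterate satisfies $0\le V(x,y)\le\varphi(y)$ on $[0,1]^2$.

The first summand of the integrand vanishes for $y\le\half$. For $y>\half$, it
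contributes at most $\varepsilon^2/2\le\varphi(y)/2$. The second summand is at most
$\varphi(\xi)$ at $(\xi,y)$. If it is positive, then $\xi>0$ and
\[
\big|y-\tfrac34\xi\big|\ <\ \varphi(\xi)^{1/2}\ \le\ 20^{-1/\xi}\ \le\ \xi/20 .
\]
Then $y>0.7\,\xi$, and so $\varphi(\xi)\le\varphi(y)^{0.7}$. All such $\xi$ therefore
lie in an interval of length $\frac83\varphi(y)^{0.35}$. The second summand contributes
at most $\frac83\varphi(y)^{1.05}\le\frac83\varepsilon^{0.05}\varphi(y)\le\varphi(y)/2$.
This proves the upper bound.

Let $y_k=(\frac34)^k$. We show that $V(x,y_k)>0$ for $k\ge1$ and $0\le x<y_{k-1}$. For
$k=1$ this is due to the first summand. If it holds for $k$, then the second summand
has the value $V(y_{k+1},y_k)>0$ at the point $(y_k,y_{k+1})$. By continuity,
$V(x,y_{k+1})>0$ for $0\le x<y_k$.

\smallskip
(ii) Write $\ell=\ell(y)$. If $\ell\le n_0+1$, the first summand of $L$ gives
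$L(0,y)\ge y^2/4=2^{-2(\ell+1)}$. Otherwise, as the run is infinite, there is an $i$
with $n_i+1<\ell\le n_{i+1}+1$. Let $m=n_{i+1}$, so that $m\le35\ell$, and let
$\xi\in J_m$. Since $y<2^{-n_i-1}$, Lemma~\ref{lem:compl} gives
$R_{q_{i+1}}^*(\xi,y)\ge2^{-17m^2}$. Since $y\ge2^{-m-1}$, we have $4y-\xi\ge2^{-m-1}$.
Integrating over $J_m$ gives
\[
L(0,y)\ \ge\ 2^{-m-7}\,2^{-17m^2}\ \ge\ 2^{-18m^2}.
\]
In both cases $L(0,y)\ge2^{-18\cdot35^2(\ell+1)^2}$. Now
$(\ell+1)^2\le3\cdot2^\ell=3/y$ and $3\cdot18\cdot35^2<70000$, so
$L(0,y)\ge\varepsilon^{1/y}$.

\smallskip
(iii) Let $n$ be the last number of the run, and $0<y\le2^{-n-3}$. The first summand of
$L$ vanishes because $n\ge n_0$. By Lemma~\ref{lem:sound}, $R_q^*(\xi,y)>0$ implies
$\xi>2^{-n-1}\ge4y$, and there the mask $\mask{4y>\xi}$ is zero. So the second summand
vanishes as well. \qed

\section{Proof of Theorem~\ref{thm:main}}

Let $\M^-$ be the MA given by Theorem~\ref{thm:real} for the system of
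Definition~\ref{def:sim} and the term $t^-$. We have
\[
t^-(z,z)=-\int_z^1R_{q_h}(z,\xi)\dd\xi .
\]
If $\CM$ does not halt, then $R_{q_h}=0$ on $\Omega$ by Lemma~\ref{lem:sound}. If it
halts in step $i$ and $z\le0$, the integrand is non-negative, and it is positive on
$J_{n_i}$ by Lemma~\ref{lem:compl}. Taking $z=1-\frac b2$ proves~(i).

Let $\M^+$ be the MA for the same system extended by $V$, and the term $t^+$. We have
\[
t^+(0,0)=\int_0^1\max\big(0,\,V(0,\xi)-L(0,\xi)\big)\dd\xi .
\]
If $\CM$ does not halt, the integrand vanishes on $(0,1]$ by
Lemma~\ref{lem:strict}(i) and (ii). If it halts, the integrand is positive at
$\xi=(\frac34)^k$ for large $k$, by Lemma~\ref{lem:strict}(i) and (iii). As it is
continuous, this proves~(ii).

The input $c$ occurs only in the coefficients of polynomials of fixed degree. The claim
on the rates and sizes thus follows from Theorem~\ref{thm:real}. \qed

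\section{Proof of Corollary~\ref{cor:main}}

We first transfer Theorem~\ref{thm:main} to the given $b$ and $\theta$. Divide the exit
rates in $G$ by $\theta b$, and all other exit rates by $(1-\theta)b$. This stretches
the two coordinates of the race, and policies correspond by rescaling the sojourn times.
The value of the new MA at $(b,\theta)$ is the value of the old one at $(2,\half)$. In
(i)--(iii), $\M^\pm$ denote these rescaled MAs.

\begin{enumerate}
\item Membership follows from the last claim of Lemma~\ref{lem:fix}. For hardness, let
$r=\min(p,1-p)$. Add an initial state that moves to $s_0$, $\mathit{up}$ and
$\mathit{down}$ with probabilities $r$, $p-\frac r2$ and $1-p-\frac r2$. This turns a
value $v$ into $p+r(v-\half)$. For $\M^-$, the new value is at least $p$ if and only if
$\CM$ does not halt. For $\M^+$, it exceeds $p$ if and only if $\CM$ halts.

\item Add to $\M^+$ an initial state with two actions. One leads to $s_0$. The other
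leads to $\mathit{up}$ and $\mathit{down}$ with probability $\half$ each. A stationary
policy that takes the second action is optimal if and only if $\CM$ does not halt.

\item Let $H_0$ and $H_1$ be disjoint, recursively inseparable, recursively enumerable
sets, with machines as in Section~\ref{sec:machines}. Given $e$, build $\M^-$ for both
machines on input $2^e$. Add an initial state whose action $j\in\{0,1\}$ enters the MA
for $H_j$. If $e\in H_j$, action $j$ has value less than $\half$ and action $1-j$ has
value $\half$. An algorithm for optimal first actions would thus separate $H_0$ from
$H_1$.

\item This is immediate from Theorem~\ref{thm:main}(i). \qed
\end{enumerate}

\section{Proof of Theorem~\ref{thm:switch}}

Apply the construction of Appendix~\ref{app:real} to the equations for the $C_j$ and the
term $t=\max(-C_0,-C_1)$. By \eqref{eq:action}, the state $s_0$ has two actions, with
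values $B-\kappa\omega C_0$ and $B-\kappa\omega C_1$. Add a Markovian initial state
outside $G$ that has rate $\lambda$ and leads to $s_0$. For $b=2$ and $\theta=\half$, the
state $s_0$ is entered at position $(0,y)$, where the arrival time $y$ has positive
density.

Let $y\in J_n$ with $n\ge15$. By Lemmas~\ref{lem:sound} and~\ref{lem:compl}, we have
$C_0(0,y)>0=C_1(0,y)$ if $n\equiv0\pmod{15}$, and $C_1(0,y)>0=C_0(0,y)$ if
$n\equiv1\pmod{15}$. So the maximising action is unique on each of
$J_{15},J_{16},J_{30},J_{31},\dots$, and it alternates along this sequence. By the proof
of Lemma~\ref{lem:fix}, an optimal policy makes $(Z_k)$ a martingale. It therefore takes
the maximising action almost surely. \qed

\section{Proof of Theorem~\ref{thm:ctmc}}

By scaling the rates, assume $b=1$. Uniformise the CTMC with a rational rate
$\lambda>0$. Let $\bfP$ be the resulting stochastic matrix and $\iota$ the initial
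distribution. We use multi-index notation.

\smallskip
\emph{Step 1: The distribution of $O$.}
For a set $U$ of $r\ge1$ states, let $\Delta_U$ be the simplex of probability vectors on
$U$. Let $\sigma$ be the Lebesgue measure in $r-1$ of its coordinates, which is a unit
point mass if $r=1$. The uniformised chain makes $n$ jumps in $[0,1]$ with probability
$e^{-\lambda}\lambda^n/n!$. Suppose that the $n+1$ states it visits form the set $U$, with
$s\in U$ occurring $k_s+1$ times. The $n+1$ sojourn times within $[0,1]$ are uniformly
distributed on a simplex. So $O$ has the Dirichlet density $n!\,o^k/k!$ on $\Delta_U$, as
in~\cite{SG86}. Therefore
\begin{equation}\label{eq:occ}
\Pr(O\in\Gamma,\ X_1\in F)\ =\
e^{-\lambda}\sum_U\int_{\Gamma\cap\Delta_U}\ \sum_{k\in\mathbb{N}^U}a^U_k\,\frac{o^k}{k!}\dd\sigma(o).
\end{equation}
Here $a^U_k$ is $\lambda^{|k|+r-1}$ times the probability that the first $|k|+r$ states of
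the jump chain have these multiplicities and end in $F$.

Let $Z$ be the diagonal matrix of the variables $z_s$, and
$\Phi=\iota Z(\mathrm{Id}-\lambda\bfP Z)^{-1}\mathbf{1}_F$. By inclusion and exclusion,
\[
A_U\ :=\ \sum_ka^U_kz^k\ =\ \prod_{s\in U}z_s^{-1}\cdot
\sum_{U'\subseteq U}(-1)^{|U\setminus U'|}\ \Phi\big|_{z_s=0\text{ for }s\notin U'} .
\]
So $A_U$ is a computable rational function over $\mathbb{Q}$, whose denominator does not
vanish at the origin.

\smallskip
\emph{Step 2: Integration over a simplex.}
Up to null sets, $\Gamma\cap\Delta_U$ can be effectively partitioned into simplices with
rational vertices. Let $\Sigma$ be one of them, and let $\mathbf{V}$ be the matrix whose
columns are its vertices $v_1,\dots,v_r$. Define
\[
H(\zeta)\ =\ \sum_kh_k\zeta^k\ =\ \prod_{j=1}^r\big(1-\zeta\cdot v_j\big)^{-1}.
\]
Dirichlet's integral is $\int_{\Delta_U}u^\nu/\nu!\dd\sigma(u)=1/(|\nu|+r-1)!$.
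Substituting $o=\mathbf{V}u$ and expanding the power, we get the known formula
(see~\cite{BBD11})
\[
\int_\Sigma\frac{(\zeta\cdot o)^n}{n!}\dd\sigma(o)\ =\
\frac{|\det\mathbf{V}|}{(n+r-1)!}\sum_{|\nu|=n}\ \prod_{j=1}^r(\zeta\cdot v_j)^{\nu_j}.
\]
Comparing coefficients of $\zeta^k$ gives
$\int_\Sigma o^k/k!\dd\sigma=|\det\mathbf{V}|\,h_k/(|k|+r-1)!$. Hence the integral over
$\Sigma$ in \eqref{eq:occ} equals $f_\Sigma(1)$, where
\[
f_\Sigma(z)=|\det\mathbf{V}|\sum_{n\ge0}c_n\frac{z^{n+r-1}}{(n+r-1)!},\qquad
c_n=\sum_{|k|=n}a^U_kh_k .
\]

\smallskip
\emph{Step 3: The $E$-function.}
Both $A_U$ and $H$ are rational over $\mathbb{Q}$ and regular at the origin. So their
coefficients of total degree $n$ are bounded by $d^{n+1}$ and have common denominator
$d^{n+1}$, for some integer $d$. The same then holds for $c_n$, with a larger $d$.

The $v_j$ are probability vectors, so the series $H$ converges absolutely on the torus
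$|\zeta_1|=\dots=|\zeta_r|=\half$. Integrating over this torus, we have for small $|z|$
\[
\sum_nc_nz^n\ =\ \frac1{(2\pi\mathrm{i})^r}\oint
A_U\Big(\frac z{\zeta_1},\dots,\frac z{\zeta_r}\Big)\,H(\zeta)\,
\frac{\mathrm{d}\zeta_1\cdots\mathrm{d}\zeta_r}{\zeta_1\cdots\zeta_r}.
\]
Theorem~\ref{thm:L} provides a differential equation for this series. It yields a
recurrence with polynomial coefficients for $c_n$, hence one for $c_n/(n+r-1)!$, and hence
a differential equation for $f_\Sigma$. Differential equations for sums and products are
computed by linear algebra~\cite[Sect.~6.4]{Sta99}, and these operations preserve the
bounds on coefficients and denominators. Thus
\[
f(z)=e^{-\lambda z}\sum_U\sum_\Sigma f_\Sigma(z)
\]
is an $E$-function, for which we can compute a differential equation and any number of
Taylor coefficients. By \eqref{eq:occ}, the probability in question is $f(1)$.

\smallskip
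\emph{Step 4: The decision.}
The functions $f(z)$ and $f(z)+(z-1)e^z$ are $E$-functions with the same value at~$1$, and
at least one of them is transcendental. Applying Theorem~\ref{thm:AR} to both decides
whether $f(1)=p$. If $f(1)\ne p$, we approximate $f(1)$ until it is separated from $p$. To
do so, we truncate \eqref{eq:occ} after a number of jumps, and bound the error by the tail
of the Poisson distribution. \qed

\end{document}
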